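\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\newtheorem*{maintheorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{A Short Proof that Nonnegative Rank is Computable\\ in Singly-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moitra proved that one can decide whether an $m\times n$ matrix $M$ has nonnegative rank at most $r$, and approximate a factorization if it does, in time $(2^r mn)^{O(r^2)}$ up to factors polynomial in the bit lengths. We give a short proof of this theorem.

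Moitra's argument constructs a lexicographic normal form, in which the rows of one factor and the columns of the other can be recovered consistently from $2r^2$ numbers. We show that no normal form is needed. Once $r^2$ suitable numbers are fixed, the equation $M=AW$ splits into $m+n$ small linear programs, and \emph{any} choice of their solutions gives a factorization. The factors can then be found by bisection. So the only tool we need from real algebraic geometry is a decision procedure, and the output is much shorter than the original theorem guarantees.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $M$ be an $m\times n$ matrix with nonnegative entries. A \emph{nonnegative factorization of inner-dimension $r$} is an identity $M=AW$ in which $A$ is $m\times r$, $W$ is $r\times n$, and neither has a negative entry. The least possible $r$ is the \emph{nonnegative rank} $\rank^+(M)$. In statistics it counts the components of a mixture of product distributions. In optimization, by a theorem of Yannakakis \cite{Yan}, it measures the size of the smallest linear program that projects onto a given polytope.

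Computing $\rank^+(M)$ is NP-hard \cite{Vav}, and under the Exponential Time Hypothesis one cannot test $\rank^+(M)\le r$ in time $(nm)^{o(r)}$ \cite{AGKM}. We are concerned with upper bounds when $r$ is small.

\subsection{Systems of Polynomial Inequalities}

Renegar's algorithm \cite{Ren} decides whether a Boolean combination of $p$ polynomial inequalities of degree $D$ in $k$ real variables is satisfiable, in time about $(pD)^{O(k)}$. So it pays to express the statement $\rank^+(M)\le r$ with few variables. Cohen and Rothblum \cite{CR} used all $r(m+n)$ entries of $A$ and $W$. Arora, Ge, Kannan and Moitra \cite{AGKM} used $O(r^22^r)$ variables, which gives polynomial time for fixed $r$. Moitra \cite{Moi} brought the number down to $2r^2$.

The hard case is $\rank(M)<r$, where one factor need not determine the other. Moitra's variables are a basis of rows of $A$ and a basis of columns of $W$. They tell us which vectors can replace a column of $W$ when $A$ is held fixed, and which can replace a row of $A$ when $W$ is held fixed. But two replacements that are valid separately may be invalid together. Moitra therefore selects rows and columns by a lexicographic rule. He shows by an alternating process that some factorization obeys the rule on both sides at once, and proves that such a \emph{stable} factorization can be reconstructed from the two bases. His algorithm guesses the ranks of the factors and the positions of the bases, and tests the product of each selected row with each selected column.

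\begin{question*}
Can the variables be chosen so that every candidate row is automatically compatible with every candidate column?
\end{question*}

\subsection{Our Results}

They can, and this gives a short proof of the main theorem of \cite{Moi}. Suppose that the entries of $M$ are rational, with numerators and denominators of at most $L$ bits.

\begin{maintheorem*}
For an absolute constant $c$, one can decide whether $\rank^+(M)\le r$ in time $\poly(n,m,L)\,(2^r(m+n))^{cr^2}$. If it is, then for any $0<\delta<1$ one can compute, in time $\poly(n,m,L,\log\frac1\delta)\,(2^r(m+n))^{cr^2}$, nonnegative rational matrices $\tilde A$ and $\tilde W$ that are within $\delta$, entry by entry, of the factors of an exact nonnegative factorization $M=AW$ of inner-dimension $r$. Their numerators and denominators have $O(L+\log\frac1\delta)$ bits.
\end{maintheorem*}

The statement in \cite{Moi} has the larger base $r4^{r+1}mn$ in place of $2^r(m+n)$, and allows $O(L(r4^{r+1}mn)^{cr^2}+\log\frac1\delta)$ bits per output entry, so it follows from the one above. The running time is usually abbreviated to $(nm)^{O(r^2)}$. Both there and here, this abbreviation omits a factor $2^{O(r^3)}$.

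The proof starts from the fact that the general solution of a linear system is a particular solution plus an element of the kernel. We take as variables a particular solution of $AX=U$, where $U$ is a basis of columns of $M$, together with a spanning set for the kernel of $A$. These are $r^2$ numbers in all. They confine each row of $A$ and each column of $W$ to its own polytope, and no constraint links one polytope to another. It remains only to say that each polytope has a vertex. There is no tie-breaking, no normal form, no reconstruction, no guessing and no test of products.

Several ingredients come from earlier work. The plan of reducing the number of variables is from \cite{AGKM}, and using Cramer's Rule to describe exponentially many candidate vectors with the same few variables is Moitra's idea \cite{Moi}. Lemma~\ref{lem:split} is the linear algebra behind Yannakakis's theorem, in its version for nested polyhedra (see \cite{BFPS}, and earlier \cite{GG,Pas}). When $\rank(M)=r$ it reduces to an observation of Vavasis \cite{Vav}. Fiorini, Rothvo\ss{} and Tiwary \cite{FRT} proved lower bounds from the fact that an extended formulation of size $r$ has $O(r^2)$ coefficients, of which its vertices are rational functions.

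The closest algorithmic precedents concern positive semidefinite rank. Gouveia, Robinson and Thomas \cite{GRT} use separate conditions on the rows and on the columns, in the case analogous to $\rank(M)=r$. Shitov \cite{Shi} applies Renegar's results to the description of factorizations by lifts of cones, and recognizes any fixed positive semidefinite rank in polynomial time. Our contribution is to show that this viewpoint yields all of Moitra's theorem, including the exponent $O(r^2)$ and the computation of the factors, in a few elementary steps. Apart from Gaussian elimination, the only result we use without proof is Renegar's decision procedure, on which \cite{Moi} also relies.

\section{Computing the Nonnegative Rank}

As in \cite{Moi}, subscripts select columns of a matrix and superscripts select rows. Inequalities between vectors are coordinate-wise.

Let $d=\rank(M)$. If $d>r$ there is no factorization, and if $d=0$ we can take both factors to be zero, so assume $1\le d\le r$. Let $U$ consist of $d$ linearly independent columns of $M$, and let $V$ be the $d\times n$ matrix with
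$$M=UV.$$
Gaussian elimination finds $d$, $U$ and $V$ in time $\poly(n,m,L)$.

\subsection{Decoupling (A Parametrization)}

We first describe all factorizations of $M$, with no conditions on signs.

\begin{lemma}\label{lem:split}
Let $A\in\R^{m\times r}$ and $W\in\R^{r\times n}$. Then $M=AW$ if and only if there are $X\in\R^{r\times d}$, $Z\in\R^{r\times(r-d)}$ and $Y\in[-1,1]^{(r-d)\times n}$ such that
\begin{equation}\label{eq:split}
AX=U,\qquad AZ=0,\qquad W=XV+ZY.
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{eq:split} holds, then $AW=AXV+AZY=UV=M$.

Conversely, let $M=AW$. The columns of $U$ are columns of $M$, so the corresponding columns of $W$ form a matrix $X$ with $AX=U$. Since $\rank(A)\ge d$, the kernel of $A$ is spanned by $r-d$ vectors, not necessarily independent. Let these be the columns of $Z$. Now $A(W-XV)=M-UV=0$, so $W-XV=ZY$ for some $Y$. Replacing $(Z,Y)$ by $(tZ,Y/t)$ for a large $t$ puts the entries of $Y$ in $[-1,1]$.
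\end{proof}

When $d=r$, the matrices $Z$ and $Y$ are empty and $ZY=0$. In every case $X$ and $Z$ have $r^2$ entries between them, and these will be our only \textbf{variables}.

\subsection{One Polytope for Each Row and Column}

Next we impose nonnegativity. It is no harder to confine every entry to an interval, and doing so will also let us find the factors.

\begin{definition}
A \textbf{box} $\calB$ assigns a closed interval with rational endpoints to each of the $r(m+n)$ entries of $A$ and $W$. It is \textbf{feasible} if $M=AW$ for some real $A$ and $W$ whose entries lie in their intervals. We write $\calB^j\subset\R^r$ for the product of the intervals of the row $A^j$, and $\calB_i\subset\R^r$ for that of the column $W_i$.
\end{definition}

\begin{lemma}\label{lem:start}
$\rank^+(M)\le r$ if and only if the box in which every interval is $[0,2^L]$ is feasible.
\end{lemma}

\begin{proof}
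A factorization in this box is nonnegative. Conversely, take a nonnegative factorization, padded with zeros to have inner-dimension $r$. For each $s\in[r]$, if $A_s=0$ then set $W^s=0$. Otherwise divide $A_s$ by its largest entry and multiply $W^s$ by the same number. The product is still $M$, and the entries of $A$ are at most $1$. If $W^s\ne0$, then $A^j_s=1$ for some $j$, and so $W^s_i\le M^j_i\le 2^L$ for all $i$.
\end{proof}

\begin{corollary}\label{cor:polytopes}
A box $\calB$ is feasible if and only if, for some $X$ and $Z$, all of the following $m+n$ sets are non-empty:
\begin{align*}
P^j&=\{a\in\calB^j \;:\; aX=U^j,\ aZ=0\} && (j\in[m]),\\
Q_i&=\{y\in[-1,1]^{r-d} \;:\; XV_i+Zy\in\calB_i\} && (i\in[n]).
\end{align*}
\end{corollary}

\begin{proof}
Given a factorization in $\calB$, Lemma~\ref{lem:split} provides $X$, $Z$ and $Y$ with $A^j\in P^j$ and $Y_i\in Q_i$. Conversely, choose any rows $A^j\in P^j$ and any columns $Y_i\in Q_i$, and put $W=XV+ZY$. Then $A$ and $W$ lie in $\calB$ and satisfy \eqref{eq:split}, so $M=AW$.
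\end{proof}

Write each of the $r$ equations in $P^j$ as two inequalities. Then every one of these $m+n$ sets is a bounded set of the form
\begin{equation}\label{eq:form}
\{x\in\R^\ell : Gx\le h\},
\end{equation}
where $\ell\le r$, there are at most $4r$ inequalities, and the entries of $G$ and $h$ are polynomials of degree at most one in the variables.

\subsection{A Semi-Algebraic Set}

We cannot afford new variables for a point in each polytope. But a non-empty polytope has a vertex, and Cramer's Rule gives a formula for it. We record this standard fact with denominators cleared. Here $\adj$ denotes the adjugate matrix.

\begin{lemma}\label{lem:vertex}
Suppose $K=\{x\in\R^\ell: Gx\le h\}$ is bounded. For each set $S$ of $\ell$ rows of $G$, let
$$\Delta_S=\det(G^S),\qquad g_S=\Delta_S^2\,h-\Delta_S\,G\adj(G^S)\,h^S.$$
Then $K$ is non-empty if and only if $\Delta_S\ne0$ and $g_S\ge0$ for some $S$.
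\end{lemma}

\noindent (For $\ell=0$ we read $\Delta_\emptyset=1$ and $g_\emptyset=h$, and the statement is trivial.)

\begin{proof}
If $\Delta_S\neq0$, the unique solution of $G^Sx=h^S$ is $x_S=\adj(G^S)h^S/\Delta_S$, and $g_S=\Delta_S^2(h-Gx_S)$. So in this case $g_S\ge0$ if and only if $x_S\in K$.

It remains to see that a non-empty $K$ contains some $x_S$. Choose $x\in K$ at which as many inequalities as possible are tight. If the tight rows of $G$ had rank less than $\ell$, they would stay tight along a line through $x$. Since $K$ is bounded, following this line would lead to a point of $K$ with a further tight inequality. So some set $S$ of $\ell$ tight rows is linearly independent, and $x=x_S$.
\end{proof}

We will use the following case of Renegar's theorem.

\begin{theorem}[{\cite[Part I, Theorem 1.1]{Ren}}]\label{thm:renegar}
Suppose we are given $p$ polynomials in $k$ variables, of degree at most $D$ (where $D\ge2$) and with integer coefficients of at most $\lambda$ bits, and a Boolean function $\mathbb{P}$ of their signs. One can decide whether $\mathbb{P}$ holds at some point of $\R^k$ using $\poly(\lambda)(pD)^{O(k)}$ bit operations and $(pD)^{O(k)}$ evaluations of $\mathbb{P}$.
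\end{theorem}

\begin{lemma}\label{lem:test}
Let $\calB$ be a box whose endpoints have numerators and denominators of at most $\tau$ bits. One can decide whether $\calB$ is feasible in time $\poly(n,m,L,\tau)\,(2^r(m+n))^{O(r^2)}$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:polytopes} and Lemma~\ref{lem:vertex}, $\calB$ is feasible if and only if some $(X,Z)\in\R^{r^2}$ satisfies
$$\mathbb{P}\;=\;\bigwedge_{(G,h)}\ \bigvee_{S}\ \big(\Delta_S\ne0\ \text{ and }\ g_S\ge0\big),$$
where $(G,h)$ ranges over the $m+n$ systems \eqref{eq:form}. Each system has at most $2^{4r}$ sets $S$, and each $S$ contributes at most $4r+1$ polynomials. So $\mathbb{P}$ is an explicit formula in the signs of
$$p\le(m+n)(4r+1)2^{4r}$$
polynomials of degree at most $D=2r+1$, and it can be evaluated from these signs in time $\poly(p)$.

To write the polynomials down, first multiply each system by a positive common denominator of its coefficients. The coefficients become integers of $\poly(n,m,L,\tau,r)$ bits. Each entry of $G$ or $h$ has at most $r+1$ terms. So expanding the determinants writes each polynomial as a sum of $r^{O(r)}$ monomials, whose coefficients are, up to sign, products of at most $2r+1$ of these integers. This takes time $\poly(n,m,L,\tau)\,r^{O(r)}$ per polynomial, and gives $\lambda=\poly(n,m,L,\tau,r)$.

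Now apply Theorem~\ref{thm:renegar} with $k=r^2$. Since $pD=(2^r(m+n))^{O(1)}$, the total time is as claimed.
\end{proof}

\subsection{Finding $A$ and $W$}

The algorithm is a binary search. Put $b=\lceil\log_2\frac1\delta\rceil$.

\begin{enumerate}
\item Start with the box in which every interval is $[0,2^L]$. If it is infeasible, answer \textbf{NO} and stop. Otherwise answer \textbf{YES}.
\item While some interval is longer than $2^{-b}$, test the box obtained by replacing that interval with its lower half. Keep the lower half if this box is feasible, and the upper half if it is not.
\item Output the left endpoints of the intervals as the entries of $\tilde A$ and $\tilde W$.
\end{enumerate}

\begin{proof}[Proof of the main theorem]
Step 1 answers correctly by Lemma~\ref{lem:start}, and Lemma~\ref{lem:test} with $\tau=L+1$ bounds its running time.

The box stays feasible throughout Step 2, because a factorization in a box lies in at least one of its two halves. So the final box contains an exact factorization $M=AW$, which is nonnegative. Every final interval has length $2^{-b}\le\delta$, and hence $\tilde A$ and $\tilde W$ are entry-wise within $\delta$ of $A$ and $W$.

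Every endpoint that occurs is an integer multiple of $2^{-b}$ in $[0,2^L]$, so its numerator and denominator have at most $L+b+1$ bits. This bounds the length of the output. Finally, each interval is halved $L+b$ times, so Step 2 makes $r(m+n)(L+b)$ tests. Lemma~\ref{lem:test} with $\tau=L+b+1$ gives the stated running time.
\end{proof}

\end{document}
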